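\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\we}{\mathbf{e}}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
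\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On elliptic genera of Clifford non-commutative varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Clifford double mirror of a complete intersection $Y$ of $n$ quadrics in $\Pp^{2n-1}$ is, birationally, a double cover $Z$ of $\Pp^{n-1}$ with a Brauer class $\alpha$. For generic quadrics, Borisov and Wang recovered the Euler characteristic of $Y$ from $Z$ by altering some discrepancies. We keep the discrepancies, twist the singular elliptic genus of $Z$ by the ramification of $\alpha$, and prove that the result is the full two-variable elliptic genus of $Y$. The quadrics need not be generic: $Y$ is log-terminal if and only if $Z$ is, and the equality holds whenever this is so. We also prove that, for generic coefficients, all Clifford double mirrors attached to a reflexive Gorenstein cone have the same elliptic genus.
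\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Two Calabi-Yau varieties with a common mirror are called double mirrors. Their superconformal field theories are expected to be deformations of each other, so the two varieties should share all deformation invariants of these theories. The simplest such invariant is the Euler characteristic. A much finer one is the elliptic genus, a function of two variables $(z,\tau)$ which gives the Euler characteristic at $z=0$ and the $\chi_y$-genus as $\tau\to i\infty$. Borisov and Libgober \cite{BL} extended it to log-terminal pairs.

\medskip
A double mirror may be non-commutative. Let $n\geq2$, let $V$ be a complex vector space of dimension $2n$, and let $W\subset\Sym^2V^*$ be a subspace of dimension $n$ with base locus $Y\subset\Pp V$. When $Y$ is a complete intersection, Kuznetsov \cite{Ku} proved that it is derived equivalent to $(\Pp W,\mathcal B_0)$, where $\mathcal B_0$ is the sheaf of even Clifford algebras. If $W$ contains a smooth quadric, the center of $\mathcal B_0$ defines the double cover $Z\to\Pp W$ with equation $y^2=\det q$, and $\mathcal B_0$ defines a Brauer class $\alpha$ over the function field of $Z$. Borisov and Li \cite{BLi} generalized the construction to toric complete intersections; see also \cite{Li}.

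\medskip
Borisov and Wang \cite{BW} found that for generic $W$ the stringy Euler characteristic of $Z$ can differ from $\chi(Y)$. They increased certain discrepancies on one resolution of $Z$, and proved that the resulting number $\chi_{cst}(Z)$ equals $\chi(Y)$. In their last section they ask for the meaning of this change. They propose extensions to Hodge polynomials and elliptic genera, noting that the change destroys the Calabi-Yau condition needed for modularity. They also conjecture a toric version of their theorem, for a definition still to be found.

\medskip
The altered discrepancies do not give even the $\chi_y$-genus of $Y$ (Example \ref{ex}). We use instead the true discrepancies together with $\alpha$. In Definition \ref{deftw} we attach an elliptic genus to any log-terminal pair with a $2$-torsion Brauer class over its function field. It does not depend on a resolution, and for the trivial class it is the genus of \cite{BL}. Our main result is the following.

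\medskip
{\bf Theorem \ref{main}.} {\it Let $W\subset\Sym^2V^*$ be any subspace of dimension $n$. Then $Y$ is a log-terminal complete intersection if and only if $Z$ is log-terminal, and in this case
$$\Ell(Z,\alpha)=\Ell(Y).$$}

Thus the equality holds whenever either side is defined, in particular for every smooth complete intersection $Y$. For generic $W$, its value at $z=0$ is the number $\chi_{cst}(Z)=\chi(Y)$ of \cite{BW}. The toric conjecture also holds at the level of elliptic genera, and needs neither the centrality nor the flatness assumption of \cite{BLi}.

\medskip
{\bf Theorem \ref{toric}.} {\it Let $K$ be a reflexive Gorenstein cone with a generic coefficient function. The Clifford varieties of all decompositions
$$\deg^\vee=\tfrac12(s_1+\dots+s_{2r})+t_1+\dots+t_l$$
are log-terminal and have the same elliptic genus. Those with $r=0$ are the Calabi-Yau complete intersections defined by $K$.}

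\medskip
As in \cite{BW} and \cite{BL2}, we compare the two projections of the universal hypersurface $\mathbb H\subset\Pp W\times\Pp V$. The elliptic genus is not additive over strata, so we apply the comparison to the pair $(\Pp W\times\Pp V,n\mathbb H)$. It is not log-terminal, but it is Calabi-Yau along the fibers of both projections. The integrals over the fibers then become sums of residues of an elliptic function. This use of residues comes from \cite{BL}, and is familiar from the comparison of phases of gauged linear sigma models \cite{BEHT,Lib}.

\medskip
The idea of twisting by a Brauer class goes back to Vafa's discrete torsion \cite{Va}. It was applied to elliptic genera of global quotients in \cite{AF,LS} and to their $E$-functions in \cite{HT}. Groechenig and Sundbo \cite{GS} have defined a stringy $E$-function for log-terminal varieties with a rational Brauer class, and our invariant is an elliptic analogue of theirs.

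\medskip
Section \ref{sec.def} defines the twisted elliptic genus, and Section \ref{sec.cl} evaluates it for Clifford algebras. Section \ref{sec.fib} contains the residue calculation, which Section \ref{sec.quad} applies to quadric bundles. In Section \ref{sec.lt} we compare the singularities of $Y$ and $Z$. The two theorems are proved in Section \ref{sec.main}, and Section \ref{sec.open} lists some questions. Appendix \ref{app} constructs the resolution used in Section \ref{sec.quad}.

\section{Elliptic genus twisted by a Brauer class.}\label{sec.def}
In this section we fix the notation, recall the elliptic genus of a pair, and define its twist.

\subsection{Theta functions.}
Fix $\tau$ in the upper half plane. Put $\Lambda=2\pi i(\Zz+\Zz\tau)$, $A=\frac12\Lambda/\Lambda$, and
$$\theta(x)=(e^{x/2}-e^{-x/2})\prod_{m\geq1}\frac{(1-e^{2\pi im\tau+x})(1-e^{2\pi im\tau-x})}{(1-e^{2\pi im\tau})^2}.$$
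This function is odd, has simple zeros exactly on $\Lambda$, and $\theta'(0)=1$. For $\omega=2\pi i(a+b\tau)\in\frac12\Lambda$ put $\kappa(\omega)=b$. Put $\varepsilon(\omega)=1$ if $\omega\in\Lambda$ and $\varepsilon(\omega)=-1$ otherwise. The transformation law of $\theta$ reads
\begin{equation}\label{law}
\theta(x+\omega)=\varepsilon(\omega)e^{-2\kappa(\omega)x}\,\theta(x-\omega).
\end{equation}
Let $\we:A\times A\to\{\pm1\}$ be the nondegenerate alternating pairing.

We fix $z\notin\Qq\Lambda$; all identities extend to meromorphic functions of $z$. Define
$$R(x)=\frac{x\,\theta(x-z)}{\theta(x)},\qquad
\Phi(x,u)=\frac{\theta(x-u)\theta(-z)}{\theta(x-z)\theta(-u)},\qquad
\Phi^\omega(x,u)=e^{-\kappa(\omega)x}\Phi(x,u+\omega).$$
By \eqref{law}, $\Phi^\omega$ depends only on the class of $\omega$ in $A$. We have $\Phi^\omega(0,u)=1$, $\Phi(x,z)=1$, and
\begin{equation}\label{dup}
\frac14\sum_{\omega\in A}\Phi^\omega(x,u)=\frac{R(x/2)}{R(x)}\,\Phi(x/2,2u).
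\end{equation}
Indeed, both sides are multiplied by $e^{\kappa(\omega)x}$ when $u$ is shifted by $\omega\in\frac12\Lambda$. Their poles in $u$ are simple and lie on $\frac12\Lambda$, and both residues at $u=0$ equal $-x\theta(-z)/(4R(x))$. An entire function with these multipliers is zero for general $x$.

\subsection{Elliptic genus of pairs.}
A \emph{pair} $(X,\Delta)$ consists of a normal projective variety and a $\Qq$-divisor, not necessarily effective, such that $K_X+\Delta$ is $\Qq$-Cartier. We allow disconnected varieties, and add invariants over the components. A \emph{resolution} is a birational morphism $\mu:\tX\to X$ from a smooth projective variety, together with a simple normal crossing divisor $\sum D_i$, the \emph{boundary}. The boundary must contain the exceptional divisors and the proper transforms of the components of $\Delta$. The log discrepancies $a_i$ are defined by
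$$K_{\tX}+\sum(1-a_i)D_i=\mu^*(K_X+\Delta).$$
The pair is \emph{log-terminal} if all $a_i>0$. We call the resolution \emph{admissible} if all $a_i\neq0$. In this case we can form
\begin{equation}\label{ell}
\int_{\tX}\Ee(\tX)\prod_i\Phi(D_i,a_iz),
\end{equation}
where $\Ee(\tX)$ is the product of $R(x)$ over the Chern roots $x$ of the tangent bundle. Since $\Phi(0,u)=1$, disjoint components with equal $a_i$ may be treated as one.

By \cite[Section 3]{BL}, for a log-terminal pair \eqref{ell} does not depend on the resolution. It is denoted by $\Ell(X,\Delta)$, and we omit $\Delta$ when it is zero. We have rescaled $z$ by $2\pi i$, and normalized the genus to be the usual one for smooth varieties. For other pairs we use only the following lemma, a variant of the perturbation argument of \cite{BL}.

\begin{lemma}\label{adm}
{\rm(a)} Let $\tX'\to\tX$ be a morphism of admissible resolutions of a pair. Suppose that the boundary of $\tX'$ contains the preimage of the boundary of $\tX$. Then both give the same value of \eqref{ell}.

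{\rm(b)} If $(X,0)$ is log-terminal, then all admissible resolutions of $(X,\Delta)$ give the same value, which we again denote by $\Ell(X,\Delta)$.
\end{lemma}
\begin{proof}
In (a), regard the log discrepancies $a_i$ on $\tX$ as variables. Those on $\tX'$ are affine functions of them. The two values are meromorphic functions of the $a_i$ which agree at positive rational points. So they agree wherever both are regular. In (b), argue in the same way with the pairs $(X,t\Delta)$, which are log-terminal for small rational $t$.
\end{proof}

\subsection{Definition of the twist.}
Let $(X,\Delta)$ be log-terminal and let $\psi=\sum_sf_s\otimes\omega_s\in\Cc(X)^*\otimes A$. Take a resolution whose boundary contains the divisors of the $f_s$. Put $\psi_i=\sum_s\ord_{D_i}(f_s)\omega_s\in A$, and lift the $\omega_s$ to $\frac12\Lambda$. Define
\begin{equation}\label{psi}
\begin{split}
\Ell^\psi(X,\Delta)&=\int_{\tX}\Ee(\tX)\prod_i\Phi^{\psi_i}(D_i,a_iz)\\
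&=\int_{\tX}\Ee(\tX)\prod_i\Phi\Big(D_i,\,a_iz+\sum_s\ord_{D_i}(f_s)\omega_s\Big).
\end{split}
\end{equation}
The two lines agree because principal divisors vanish in cohomology. If we replace $\omega_s$ in the second line by $t_sz$, with $t_s$ small and rational, we get $\Ell(X,\Delta-\sum t_s\dv f_s)$. By analytic continuation in the $t_s$, the value \eqref{psi} is independent of the resolution. The first line then shows that it depends only on $\psi$.

By Merkurjev's theorem, every $2$-torsion class in the Brauer group of $\Cc(X)$ is a sum of quaternion symbols.

\begin{definition}\label{deftw}
For $\alpha=\sum_{s=1}^m(f_s,g_s)$ put
$$\Ell(X,\Delta,\alpha)=\frac1{4^m}\sum_{\omega,\omega'\in A^m}\ \prod_s\we(\omega_s,\omega'_s)\cdot\Ell^{\sum_s(f_s\otimes\omega_s+g_s\otimes\omega'_s)}(X,\Delta).$$
\end{definition}

On a resolution whose boundary contains the divisors of all $f_s$ and $g_s$, put
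$$\beta_{ij}=\sum_s\big(\ord_{D_i}f_s\,\ord_{D_j}g_s-\ord_{D_j}f_s\,\ord_{D_i}g_s\big)\in\Zz/2.$$
Let $D_J^\circ$ be the set of points that lie on $D_j$ exactly for $j\in J$, and let $\beta_J=(\beta_{ij})_{i,j\in J}$.

\begin{proposition}\label{well}
The genus $\Ell(X,\Delta,\alpha)$ does not depend on the presentation of $\alpha$. Its limit as $z\to0$ is
\begin{equation}\label{chi}
\chi_{st}(X,\Delta,\alpha)=\sum_J\frac{\chi(D_J^\circ)}{2^{\operatorname{rank}\beta_J}}\prod_{j\in J}\frac1{a_j}.
\end{equation}
\end{proposition}
\begin{proof}
For $\xi\in A$ put $\Phi_\xi=\frac14\sum_\omega\we(\omega,\xi)\Phi^\omega$, so that $\Phi^\omega=\sum_\xi\we(\omega,\xi)\Phi_\xi$. Substitute this into \eqref{psi}, and use
$\frac14\sum_{\omega,\omega'}\we(\omega,\omega')\we(\omega,\xi)\we(\omega',\xi')=\we(\xi,\xi')$. We get
\begin{equation}\label{sector}
\Ell(X,\Delta,\alpha)=\sum_{(\xi_i)}\ \prod_{i<j}\we(\xi_i,\xi_j)^{\beta_{ij}}\int_{\tX}\Ee(\tX)\prod_i\Phi_{\xi_i}(D_i,a_iz).
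\end{equation}
For $\xi\ne0$ the series $\Phi_\xi(x,u)$ is divisible by $x$. Hence $\beta_{ij}$ matters only if $D_i$ meets $D_j$. The residue of $\alpha$ along $D_i$ is the class of $\prod_sg_s^{\ord_{D_i}f_s}f_s^{-\ord_{D_i}g_s}$ in $\Cc(D_i)^*$ modulo squares. Its order along any component of $D_i\cap D_j$ is $\beta_{ij}$, which therefore depends only on $\alpha$.

To find the limit, multiply all classes of degree two by $z$ and divide the integral by $z^{\dim X}$. As $z\to0$,
$$\frac{R(zx)}z\to x-1,\qquad\Phi(zx,az)\to\frac{1-x/a}{1-x},\qquad\Phi^\omega(zx,az)\to\frac1{1-x}\quad(\omega\neq0).$$
So $\Phi_\xi(zx,az)$ tends to $(\delta_{\xi,0}-\frac x{4a})/(1-x)$. In terms of the Chern roots $x$ we have
$$\chi(D_J^\circ)=\int_{\tX}\prod_x(x-1)\prod_{j\in J}(-D_j)\prod_i(1-D_i)^{-1}.$$
Finally, the average of the sign in \eqref{sector} over $A^J$ is the average of $(-1)^{\beta_J(g,h)}$ over $g,h\in(\Zz/2)^J$. This equals $2^{-\operatorname{rank}\beta_J}$.
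\end{proof}

Formula \eqref{sector} has the shape of an orbifold elliptic genus for the stack of square roots of the $D_i$, with discrete torsion $\beta$.

\section{Double covers and Clifford algebras.}\label{sec.cl}
In this section we express the genus of a Clifford algebra through the genera $\Ell^\psi$ of the base. We begin with a form of the McKay correspondence for involutions, compare \cite{BL}.

\begin{lemma}\label{kummer}
Let $(X,\Delta)$ be log-terminal and $g_1,\dots,g_m\in\Cc(X)^*$. Let $\sigma:X'\to X$ be the normalization of $X$ in $\Cc(X)[y_1,\dots,y_m]/(y_s^2-g_s)$. Define $\Delta'$ by $K_{X'}+\Delta'=\sigma^*(K_X+\Delta)$. Then $(X',\Delta')$ is log-terminal, and for $\psi\in\Cc(X)^*\otimes A$
$$\Ell^\psi(X',\Delta')=\frac1{2^m}\sum_{\omega\in A^m}\Ell^{\psi+\sum g_s\otimes\omega_s}(X,\Delta).$$
\end{lemma}
\begin{proof}
By induction we may assume $m=1$. Take a resolution adapted to $\psi$ and $g=g_1$. Call $D_i$ odd or even according to $\ord_{D_i}g$. Blowing up the intersection of two odd components separates them and creates only even ones. So we may assume that the odd components are disjoint.

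The normalized double cover $\tX'\to\tX$ is then smooth, and the preimage of the boundary has simple normal crossings. Let $u_i$ be the second argument of $\Phi$ in the second line of \eqref{psi}. The reduced preimage $D_i'$ of an odd $D_i$ has class $D_i/2$, log discrepancy $2a_i$ and argument $2u_i$. In $K$-theory, $T_{\tX'}=T_{\tX}+\sum_{\rm odd}(\Oo(D_i')-\Oo(2D_i'))$. Hence
$$\Ell^\psi(X',\Delta')=2\int_{\tX}\Ee(\tX)\prod_{\rm even}\Phi(D_i,u_i)\prod_{\rm odd}\frac{R(D_i/2)}{R(D_i)}\Phi(D_i/2,2u_i).$$
By \eqref{dup}, the last product is $\prod_{\rm odd}\frac14\sum_\omega\Phi^\omega(D_i,u_i)$. This equals $\frac14\sum_\omega\prod_{\rm odd}\Phi^\omega(D_i,u_i)$, because the odd components are disjoint and $\Phi^\omega(0,u)=1$.
\end{proof}

Let $(B,\Delta)$ be a log-terminal pair and $r\geq0$. Let $\Gamma\subset SL_{2r}$ be a group of diagonal matrices with entries $\pm1$ that contains $-1$. Let $q(x_1,\dots,x_{2r})$ be a $\Gamma$-invariant nondegenerate quadratic form over $\Cc(B)$. We consider the algebra of invariants
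$$\Aa=\Cl(q)^\Gamma.$$
For Theorem \ref{main} only $\Gamma=\{\pm1\}$ is needed, and then $\Aa$ is the even Clifford algebra.

Let $C\subset(\Zz/2)^{2r}$ be the group of subsets $S\subset\{1,\dots,2r\}$ for which $\prod_{i\in S}x_i$ is invariant. All of them have even size. The eigenspaces of $\Gamma$ are orthogonal, so a change of variables commuting with $\Gamma$ gives $q=\sum f_ix_i^2$. Put $f_S=\prod_{i\in S}f_i$. Then $\Aa$ has a basis of Clifford monomials $\gamma_S$, $S\in C$, with
$$\gamma_S^2=\pm f_S,\qquad\gamma_S\gamma_{S'}=(-1)^{|S\cap S'|}\gamma_{S'}\gamma_S.$$
Choose a basis $U_1,\dots,U_d$ of the radical of the alternating form $|S\cap S'|\bmod2$ on $C$. Complete it by orthogonal hyperbolic pairs $S_s,S_s'$, $1\le s\le m$. Then $\Aa$ is the tensor product of the commutative algebra $\Cc(B)[y_1,\dots,y_d]/(y_j^2-f_{U_j})$ and the quaternion algebras $(f_{S_s},f_{S'_s})$.

\begin{definition}\label{defA}
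Let $\sigma:Z\to B$ be the normalization of $B$ in the center of $\Aa$, with $K_Z+\Delta_Z=\sigma^*(K_B+\Delta)$. Let $\alpha$ be the Brauer class of $\Aa$ over its center. We put $\Ell(B,\Delta,\Aa)=\Ell(Z,\Delta_Z,\alpha)$.
\end{definition}

\begin{proposition}\label{cliff}
Regard $C\otimes A$ as a subgroup of $A^{2r}$. Then
$$\Ell(B,\Delta,\Aa)=\frac1{|C|}\sum_{\omega\in C\otimes A}\ \prod_{i=1}^{2r}\varepsilon(\omega_i)\cdot\Ell^{\sum f_i\otimes\omega_i}(B,\Delta).$$
\end{proposition}
\begin{proof}
Write $\omega=\sum_jU_j\otimes\zeta_j+\sum_s(S_s\otimes\xi_s+S'_s\otimes\xi'_s)$, and note that $|C|=2^d4^m$. Definition \ref{deftw} and Lemma \ref{kummer} give the formula with the sign $\prod_s\we(\xi_s,\xi_s')$. Now choose a basis $\eta,\eta'$ of $A$ and write $\omega=S\otimes\eta+S'\otimes\eta'$. By the choice of the basis of $C$, the sign is
$(-1)^{|S\cap S'|}=(-1)^{|S\cup S'|}=\prod_i\varepsilon(\omega_i)$.
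\end{proof}

\begin{example}\label{ex}
We compare the twist with the recipe of \cite{BW}; this is not used later. Let $n=7$ and let $W$ be generic, so that it has a finite nonzero number of quadrics of corank three. The resolution of $Z$ in \cite{BW} has boundary $E_1,E_2,E_3,E_{13}$, with log discrepancies $1,2,9,5$. The recipe replaces $5$ by $8$.

Over a point of corank three, the contributing strata lie over the flags of types $\{2,3\}$, $\{1,3\}$ and $\{1,2,3\}$. By the calculation of \cite[Section 5]{BW}, they give $\frac16+\frac23+\frac23$ with the true discrepancies, and $\frac16+\frac5{12}+\frac5{12}=1$ with the altered ones. In a local diagonalization $\alpha=\sum_{i<j}(f_i,f_j)$, and $(f_1,f_2,f_3)$ has orders $(2,0,0)$, $(1,1,0)$, $(2,2,2)$, $(2,1,1)$ along the four divisors. So $\beta$ is nonzero only on the pair $E_2,E_{13}$, and \eqref{chi} gives $\frac16+\frac23+\frac14\cdot\frac23=1$.

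The agreement stops at Euler characteristics. Over each point of corank three, $E_{13}$ is a $\Pp^1$-bundle over a $\Pp^2$-bundle over $\Pp^2$. The divisors $E_1,E_3$ cut out two sections of the first bundle, and $E_2$ cuts out a conic in each fiber of the second. So the strata in $E_{13}$ contribute
$$\frac{y-1}{y^8-1}\,(y^2+y+1)(y^2+1)\Big(y+\frac{y-1}{y^9-1}\Big)$$
per point to the function $E_{cst}(Z;y,1)$ of \cite{BW}. This has poles at the primitive eighth roots of unity, where all other terms are regular. Hence $E_{cst}(Z;y,1)\neq E(Y;y,1)$.
\end{example}

\section{The contribution of the fibers.}\label{sec.fib}
In this section we integrate over the fibers of a projective bundle. The signs of Proposition \ref{cliff} will reappear as the signs in \eqref{law}.

\medskip
Let $B$ be smooth and projective, with a simple normal crossing divisor $D$. Let $\Ff$ be a vector bundle of rank $l\geq0$. Let $F$ be a section whose zero scheme $B'$ is smooth of codimension $l$ and transversal to the strata of $D$. For $l=0$ this means $B'=B$. Assume that $k=r+l\geq2$, and put
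$$c_k=\frac{\theta(kz)}{\theta((1-k)z)}.$$
Consider $\pi:P=\Proj\Sym(\Oo_B^{2r}\oplus\Ff)\to B$ and $h=c_1(\Oo_P(1))$. Let $u_1,\dots,u_{2r}$ be the basis of $\Oo_B^{2r}$. Let $H_P$ be the zero divisor of the section $\sum u_i+F$ of $\Oo_P(1)$.

\begin{proposition}\label{fiber}
The divisor $H_P+\sum\{u_i=0\}+\pi^{-1}D$ has simple normal crossings. If $\omega\in A^{2r}$ satisfies $\sum\omega_i=0$, then for every $\gamma\in H^*(B,\Cc)$
$$\int_P\Ee(P)\,\Phi(h,(1-k)z)\prod_i\Phi^{\omega_i}(h,z/2)\,\pi^*\gamma=c_k\prod_i\varepsilon(\omega_i)\int_{B'}\Ee(B')\,\gamma.$$
\end{proposition}
\begin{proof}
In a local frame $p_j$ of $\Ff$, the equation of $H_P$ is $\sum u_i+\sum F_jp_j$. We check that its differential is nonzero on the cone over each stratum of the other divisors. If some $u_i\neq0$, differentiate by $u_i$. If some $F_j\neq0$, differentiate by $p_j$. Otherwise $p\neq0$ and we are over $B'$, where the $dF_j$ are independent on the stratum of $D$.

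Lift the $\omega_i$ to $\frac12\Lambda$ so that their sum is zero. Then $\prod\Phi^{\omega_i}(h,\frac z2)=\prod\Phi(h,\frac z2+\omega_i)$. Let $y_j$ be the Chern roots of $\Ff$, which we treat as small variables. The Euler sequence gives
$$\Ee(P)=\Ee(B)\,R(h)^{2r}\prod_jR(h-y_j)\big/\theta(-z).$$
For a power series $g$, the class $\pi_*g(h)$ is the sum of the residues of $g(h)/(h^{2r}\prod(h-y_j))$ at $0$ and the $y_j$. So the push-forward of our integrand is $\Ee(B)\gamma$ times the sum of the residues at these points of
$$\frac{\theta(h+(k-1)z)}{\theta(h-z)\theta((k-1)z)}\prod_{i=1}^{2r}\frac{\theta(h-\frac z2-\omega_i)\,\theta(z)}{\theta(h)\,\theta(\frac z2+\omega_i)}\prod_{j=1}^l\frac{\theta(h-y_j-z)}{\theta(h-y_j)}.$$
Since $k=r+l$, the displayed zeros and the displayed poles both add up to $z+\sum y_j$. So this is an elliptic function of $h$. Its only other pole is $h=z$. The required sum is minus the residue there, which by \eqref{law} is
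$$c_k\prod_i\frac{\theta(\frac z2-\omega_i)}{\theta(\frac z2+\omega_i)}\prod_j\frac{\theta(y_j)}{\theta(y_j-z)}=c_k\prod_i\varepsilon(\omega_i)\prod_j\frac{y_j}{R(y_j)}.$$
By adjunction, $\Ee(B)\prod_j y_j/R(y_j)$ is the push-forward of $\Ee(B')$.
\end{proof}

\section{Elliptic genus of a quadric bundle.}\label{sec.quad}
In this section we prove the formula behind both main theorems. It allows arbitrary degenerations of the quadratic form.

\medskip
Let $(B,\Delta)$, $\Gamma$ and $q$ be as in Section \ref{sec.cl}, with $B$ smooth and connected. Let $\Ff$ be a vector bundle of rank $l$ generated by a given space of sections, and let $F$ be a section in this space. Assume $k=r+l\ge2$. Give $x_i$ degree $\frac12$ and $\Ff$ degree $1$, and put
$$\pi:X=\Proj\big(\Oo_B[x_1,\dots,x_{2r}]^\Gamma\otimes\Sym\Ff\big)\to B.$$
This is a Zariski locally trivial bundle whose fiber is a simplicial toric variety, so $(X,0)$ is log-terminal. The sheaf $\Oo_X(1)$ is invertible and generated by the $x_i^2$ and $\Ff$. It has the rational section $w=q+F$. Define
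$$\Delta_X=k\dv w+\pi^*\big(\Delta-\tfrac12\dv\det q\big).$$

Locally on $B$, choose a frame $p_j$ of $\Ff$ and a multivalued top form $\nu$ with divisor $-\Delta$. Since $\Gamma$ contains no reflections, the quotient defining $X$ is free in codimension one. Therefore $-\Delta_X$ is the divisor of
\begin{equation}\label{form}
\nu\wedge\frac{\sqrt{\det q}\ \iota(dx_1\cdots dx_{2r}\,dp_1\cdots dp_l)}{w^k},
\end{equation}
where $\iota$ is contraction with the Euler vector field of the grading. Up to sign, \eqref{form} is unchanged by linear substitutions in $x$ over $\Cc(B)$.

We call $q$ \emph{locally diagonal} if near each point of $B$ it takes the form $\sum b_ix_i^2$, $b_i\in\Cc(B)^*$, after a substitution in $GL_{2r}(\Oo_B)$ that commutes with $\Gamma$. The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{res}
The form $q$ becomes locally diagonal on a smooth projective modification of $B$. Suppose that it is locally diagonal. Let $D$ be a simple normal crossing divisor that contains the support of $\Delta$, and outside which $q$ is regular and nondegenerate. Then there is a smooth projective modification $\tX\to X$ with the following properties.
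\begin{enumerate}
\item Over $B\setminus D$ it does not depend on $q$, and every automorphism of $X|_{B\setminus D}$ lifts to it.
\item The sections $b_ix_i^2$ and $p_j$ generate an invertible sheaf $\mathcal J$ on $\tX$.
\item Let $F$ be general, and let $H$ be the zero divisor of $w$ as a section of $\mathcal J$. Then $H$ and the preimage of $\Sing X\cup\pi^{-1}D$ form the boundary of a resolution of $(X,\Delta_X)$. The log discrepancy of $H$ is $1-k$, and all others are positive.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{bundle}
Let $F$ be general, with zero locus $B'$. Then $(X,\Delta_X)$ has an admissible resolution, and
$$\Ell(X,\Delta_X)=c_k\,\Ell\big(B',\Delta|_{B'},\Cl(q|_{B'})^\Gamma\big).$$
\end{theorem}
\begin{proof}
Choose a substitution $g\in GL_{2r}(\Cc(B))$ that commutes with $\Gamma$ and takes $q$ to $q'=\sum f_ix_i^2$. We may replace $B$ by a modification and $K_B+\Delta$ by its pull-back. This replaces $(X,\Delta_X)$ and $(B',\Delta|_{B'})$ by crepant modifications. So we may assume that Proposition \ref{res} applies to $q$ and $q'$ with the same $D$. We also arrange that $D$ contains the exceptional divisors of the modification, and that $g$ is regular and invertible outside $D$.

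Let $\tX$ and $\tX'$ be the two resulting resolutions. Both are admissible, and $\tX$ is also a resolution of the original pair. By Bertini's theorem, $B'$ is smooth and transversal to the strata of $D$. In particular $(B',\Delta|_{B'})$ is log-terminal, and the $f_i$ restrict to nonzero functions on its components.

\smallskip
\emph{Step 1. The resolutions $\tX$ and $\tX'$ give the same value of \eqref{ell}.}
By (1), $g$ identifies them over $B\setminus D$, together with their boundaries. By \eqref{form}, this birational map is crepant. A log resolution can be chosen to be an isomorphism over the simple normal crossing locus \cite[Theorem 10.45]{Ko3}. Applying this to the closure of the graph, we get a common resolution $\tX''$ that agrees with both over $B\setminus D$ and has the preimage of $D$ in its boundary.

Now replace $\Delta$ by $\Delta+tD$. The log discrepancy of each component over $D$ becomes a nonconstant affine function of $t$. The remaining components are common to the three resolutions, and their log discrepancies are nonzero constants. So all three resolutions are admissible for all but finitely many rational $t$. For these $t$, Lemma \ref{adm}(a) shows that $\tX$ and $\tX'$ give equal values. Both values are continuous at $t=0$, which proves the claim.

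\smallskip
\emph{Step 2. Calculation on $\tX'$.}
By (2), the formulas $u_i=f_ix_i^2$ define a morphism $\tX'\to P$ to the bundle of Section \ref{sec.fib}, and $H$ is the pull-back of $H_P$. The field $\Cc(\tX')$ has degree $|C|$ over $\Cc(P)$. It is generated by the square roots of $\prod_{i\in S}u_i/(f_iu_1)$ for $S$ in a basis of $C$. Put
$$\Delta_P(t)=\pi^*\Delta+\tfrac12\sum\{u_i=0\}+tH_P.$$
Along the fibers $du_i/\sqrt{u_i}=2\sqrt{f_i}\,dx_i$. So \eqref{form} shows that our pair on $\tX'$ is the crepant pull-back of $(P,\Delta_P(k))$. Varying $t$ changes only the coefficient of $H$.

For rational $t<1$ the pair $(P,\Delta_P(t))$ is log-terminal. Let $1-a_j$ be the coefficient of $D_j$ in $\Delta$, and put $\psi_j(\omega)=\sum_i\ord_{D_j}(f_i)\omega_i$. Every $\omega\in C\otimes A$ has $\sum\omega_i=0$. By Lemma \ref{kummer}, the value of \eqref{ell} on $\tX'$ is
$$\frac1{|C|}\sum_{\omega\in C\otimes A}\int_P\Ee(P)\,\Phi(h,(1-t)z)\prod_i\Phi^{\omega_i}(h,z/2)\prod_j\Phi^{\psi_j(\omega)}(D_j,a_jz).$$
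Both sides of this identity are meromorphic in $t$ and regular at $t=k$, so it holds at $t=k$. There Proposition \ref{fiber} turns the sum into
$$\frac{c_k}{|C|}\sum_{\omega\in C\otimes A}\prod_i\varepsilon(\omega_i)\cdot\Ell^{\sum f_i\otimes\omega_i}(B',\Delta|_{B'}).$$
Proposition \ref{cliff} completes the proof.
\end{proof}

\section{Log-terminality of the two sides.}\label{sec.lt}
In this section we compare the singularities of $Y$ and $Z$ by evaluating a Gaussian integral in two ways. It is a complex version of the singular integral of the circle method. For a related comparison between determinantal hypersurfaces and incidence varieties, see \cite{BM}.

\medskip
A quadratic form $q$ on $\Cc^m$ equals $\sum\sigma_i(q)x_i^2$ in some unitary basis, with $\sigma_i(q)\geq0$. So for $\delta>0$
$$\pi^{-m}\int_{\Cc^m}e^{-\delta|x|^2+i\operatorname{Re}q(x)}\,dx=\prod_i(\delta^2+\sigma_i(q)^2)^{-1/2}.$$
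This is positive, and increases to $|\det q|^{-1}$ as $\delta\to0$. Let $q_c=\sum c_jq_j$, where the $c_j\in\Cc$ are independent with density $\pi^{-1}e^{-|c_j|^2}$. Averaging over $c$ gives
\begin{equation}\label{gauss}
\mathbb E\prod_i(\delta^2+\sigma_i(q_c)^2)^{-1/2}=\pi^{-m}\int_{\Cc^m}e^{-\delta|x|^2-\frac14\sum|q_j(x)|^2}\,dx.
\end{equation}
Recall that for smooth $B$ the pair $(B,\sum d_i\dv f_i)$ is log-terminal exactly when $\prod|f_i|^{-2d_i}$ is locally integrable \cite[Section 3]{Ko1}.

\medskip
We also need a resolution of the ideal $I_Y$ when $Y\subset\Pp V$ is a log-terminal complete intersection of codimension $n$. By Bravo and Villamayor \cite{BV}, there is a smooth projective modification $B\to\Pp V$, an isomorphism outside $\Sing Y$, with
\begin{equation}\label{factor}
I_Y\Oo_B=I_{B'}\cdot\Oo_B\big(-\sum m_iD_i\big),\qquad K_{B/\Pp V}=\sum(\nu_i-1)D_i.
\end{equation}
Here the exceptional divisor $\sum D_i$ has simple normal crossings, and the proper transform $B'$ of $Y$ is smooth and transversal to its strata. By inversion of adjunction \cite{EM}, $Y$ and $(\Pp V,I_Y^n)$ have the same minimal log discrepancy along $\Sing Y$. Hence
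\begin{equation}\label{pos}
\nu_i-nm_i>0\quad\text{for all }i.
\end{equation}

\begin{proposition}\label{iff}
For any $W$ of dimension $n\ge2$ the following are equivalent.
\begin{enumerate}
\item The scheme $Y$ is a normal log-terminal variety of dimension $n-1$.
\item The discriminant $\phi=\{\det q=0\}$ is a divisor in $\Pp W$, and $(\Pp W,\frac12\phi)$ is log-terminal.
\item The double cover $Z$ is normal and log-terminal.
\end{enumerate}
\end{proposition}
\begin{proof}
Each of (2) and (3) forces $\phi$ to be a reduced divisor. Then $K_Z$ is the pull-back of $K_{\Pp W}+\frac12\phi$, so the two are equivalent \cite[Proposition 3.16]{Ko1}.

Apply \eqref{gauss} to a basis $q_1,\dots,q_n$ of $W$. Use polar coordinates, with $|c|=\delta t$ on the left and $|x|^2=t$ on the right. We get
\begin{equation}\label{polar}
\int_0^\infty e^{-\delta^2t^2}G_1(t)\frac{dt}t={\rm const}\int_0^\infty e^{-\delta t}G_2(t)\frac{dt}t,
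\end{equation}
where
$$G_1(t)=\int_{|c|=1}\prod_{i=1}^{2n}(t^{-2}+\sigma_i(q_c)^2)^{-1/2},\qquad G_2(t)=t^{2n}\int_{|x|=1}e^{-\frac14t^2\sum|q_j(x)|^2}.$$
Both functions are positive, and are $O(t^{2n})$ near zero. The function $G_1$ increases to $\int_{|c|=1}|\det q_c|^{-1}$. So it is bounded if (2) holds, and tends to infinity otherwise.

Take a log resolution of $I_Y$. For its divisors $E$, let $m_E$ be the order of $I_Y$ and $\nu_E$ the log discrepancy over $\Pp V$. Let $\lambda=\min\nu_E/m_E$ be the log canonical threshold. Call $E$ extremal if it attains the minimum, and let $\mu$ be the largest number of extremal divisors through a point. On the resolution, the integral in $G_2$ is bounded above and below by finite sums of monomial integrals
$\int\exp(-{\rm const}\cdot t^2\prod|y_E|^{2m_E})\prod|y_E|^{2\nu_E-2}dy$ over polydiscs. Hence
$$G_2(t)\asymp t^{2(n-\lambda)}(\log t)^{\mu-1}\qquad(t\to\infty).$$
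The threshold $\lambda$ is at most the codimension of any component of $Y$, which is at most $n$. So $G_2$ is bounded if $\lambda=n$ and $\mu=1$, and tends to infinity otherwise. It follows that each side of \eqref{polar} is $O(|\log\delta|)$ as $\delta\to0$ exactly when its function $G_i$ is bounded. Thus (2) is equivalent to the condition $\lambda=n$, $\mu=1$.

If (1) holds, blow up $B'$ in \eqref{factor}. The new divisor has ratio $n$, and by \eqref{pos} it is the only extremal one. This gives (2).

Conversely, let $\lambda=n$ and $\mu=1$. Then $Y$ has pure codimension $n$, so it is a connected complete intersection, and each of its components is a log canonical center of $(\Pp V,I_Y^n)$. In a regular local ring of dimension $n$, an ideal strictly inside the maximal ideal lies in $(y_1^2,y_2,\dots,y_n)$ for suitable parameters, and so has threshold at most $n-\frac12$. Hence $Y$ is generically reduced, and therefore reduced. The union of the extremal divisors maps onto $Y$, with connected fibers by the connectedness theorem \cite[Theorem 7.4]{Ko1}. So this union is connected. Since $\mu=1$, it is a single divisor. Thus $Y$ is irreducible and is the only log canonical center. A minimal center is normal and has rational singularities \cite{Ka}. As $Y$ is Gorenstein, it is log-terminal. (Both theorems are applied to the divisor $\frac n{n+1}\sum_{j=0}^nQ_j$, with general quadrics $Q_j$ from $W$.)
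\end{proof}

\section{Equality of elliptic genera.}\label{sec.main}
In this section we prove the two theorems stated in the Introduction.

\subsection{Complete intersections of quadrics.}

\begin{theorem}\label{main}
Let $\dim V=2n\geq4$, and let $W\subset\Sym^2V^*$ be any subspace of dimension $n$. Then $Y$ is a log-terminal complete intersection if and only if $Z$ is log-terminal, and in this case
$$\Ell(Z,\alpha)=\Ell(Y).$$
\end{theorem}
\begin{proof}
The first claim is Proposition \ref{iff}. Let $\mathbb H\subset X=\Pp W\times\Pp V$ be the universal quadric. We compute $\Ell(X,n\mathbb H)$ on two admissible resolutions.

First project to $\Pp W$. Apply Theorem \ref{bundle} with $B=\Pp W$, $\Delta=\frac12\phi$, $r=n$, $l=0$ and $\Gamma=\{\pm1\}$. For $q$ take the universal form divided by the equation of a hyperplane $L\subset\Pp W$. Then $\dv w=\mathbb H-\pi^*L$ and $\dv\det q=\phi-2nL$, so $\Delta_X=n\mathbb H$. Also $\Delta_Z=0$. We obtain
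$$\Ell(X,n\mathbb H)=c_n\Ell(Z,\alpha).$$

Next project to $\Pp V$, and take $B$ as in \eqref{factor}. The quadrics define a section $F$ of $\Ff=W^*\otimes\Oo_B(2)(-\sum m_iD_i)$ with zero scheme $B'$. The bundle $P$ of Section \ref{sec.fib}, with $r=0$ and $l=n$, is $\Pp W\times B$. The pull-back of $\mathbb H$ to it is $H_P+\sum m_i\pi^*D_i$. So $P$ is a resolution of $(X,n\mathbb H)$ with log discrepancies $1-n$ and $a_i=\nu_i-nm_i$. It is admissible by \eqref{pos}. By adjunction, $K_{B'/Y}=\sum(a_i-1)D_i|_{B'}$. Proposition \ref{fiber} with $\gamma=\prod\Phi(D_i,a_iz)$ gives
$$\Ell(X,n\mathbb H)=c_n\Ell(Y).$$
The two values agree by Lemma \ref{adm}(b), and $c_n\neq0$.
\end{proof}

\begin{remark}
At $z=0$ we get $\chi_{st}(Z,\alpha)=\chi_{st}(Y)$. For generic $W$, comparison with the theorem of \cite{BW} shows that $\chi_{cst}(Z)$ is the invariant \eqref{chi}. For smooth $Y$ the theorem also shows that $\Ell(Z,\alpha)$ is a weak Jacobi form of weight $0$ and index $\frac{n-1}2$, since $\Ell(Y)$ is one.
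\end{remark}

\subsection{Toric double mirrors.}
We follow the notation of \cite{BLi}. Let $K\subset M_\Rr$ and $K^\vee\subset N_\Rr$ be dual reflexive Gorenstein cones. They are full-dimensional and are generated by the finite sets
$$K_{(1)}=\{m\in K\cap M:\langle m,\deg^\vee\rangle=1\},\qquad K^\vee_{(1)}=\{v\in K^\vee\cap N:\langle\deg,v\rangle=1\}.$$
The element $\deg\in M$ lies in the interior of $K$, and $k=\langle\deg,\deg^\vee\rangle$ is the index. A coefficient function gives a Laurent polynomial $w=\sum_{m\in K_{(1)}}c(m)[m]$. A \emph{decomposition} is an equality
$$\deg^\vee=\tfrac12(s_1+\dots+s_{2r})+t_1+\dots+t_l$$
with linearly independent $s_i,t_j\in K^\vee_{(1)}$. Pairing with $\deg$ shows that $r+l=k$.

Let $\overline M\subset M$ be the annihilator of all $s_i$ and $t_j$. Let $T=\Spec\Cc[\overline M]$, with invariant volume form ${\rm vol}_T$. Choose a projection $m\mapsto\overline m$ from $M$ onto $\overline M$, and write
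$$[m]=[\overline m]\prod x_i^{\langle m,s_i\rangle}\prod p_j^{\langle m,t_j\rangle}.$$
This identifies $\Cc[M]$ with $\Cc[\overline M][x^{\pm1},p^{\pm1}]^\Gamma$ for a finite diagonal group $\Gamma$. We get
$$w=q(x)+\sum_jp_jF_j,$$
where the $F_j$ and the coefficients of the quadratic form $q$ are functions on $T$.

The group $\Gamma$ is of the kind considered in Section \ref{sec.cl}. Since $K_{(1)}$ spans $M_\Rr$, each $p_j$ occurs in $w$, so $\Gamma$ fixes $p_j$. Let $\Gamma$ act on $x_i$ by the character $\chi_i$. If some $\chi=\chi_i$ had $\chi^2\neq1$, then the nonzero vector $\sum_{\chi_j=\chi}s_j-\sum_{\chi_j=\chi^{-1}}s_j$ would annihilate $K_{(1)}$, which is impossible. We have $-1\in\Gamma$ because $\frac12\sum s_i\in N$, and $\Gamma\subset SL_{2r}$ because $\deg\in M$.

Let $B\supset T$ be a smooth projective toric variety on which, for each $j$, the monomials of $F_j$ generate an invertible sheaf $\Oo(L_j)$, with $L_j$ a toric divisor. Let $B'$ be the zero locus of the section $F=(F_j)$ of $\Ff=\bigoplus\Oo(L_j)$. Put
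$$\Delta=-\dv\big([\overline{\deg}]\,{\rm vol}_T\big)-\sum L_j+\tfrac12\dv\det q.$$
Then $-\Delta|_{B'}$ is the divisor of the two-valued form
$$\Omega=\operatorname{Res}_{B'}\frac{[\overline{\deg}]\,{\rm vol}_T}{F_1\cdots F_l\,\sqrt{\det q}}.$$

\begin{definition}
The \emph{Clifford variety} of the decomposition is the triple $(B',\Delta|_{B'},\Cl(q|_{B'})^\Gamma)$. Its elliptic genus is given by Definition \ref{defA}.
\end{definition}

These are the birational data of the non-commutative stack $(\mathcal S,\mathcal B_0)$ of \cite{BLi}. Over its generic points, $\mathcal S$ is the quotient of $B'$ by the trivial action of $\Gamma/\{\pm1\}$, and $\mathcal B_0$-modules are equivariant modules over the even Clifford algebra. These are equivalent to $\Cl(q)^\Gamma$-modules, because each character of $\Gamma/\{\pm1\}$ occurs on an invertible monomial $\gamma_S$. The form $\Omega$ is the Calabi-Yau volume form. For $r=0$ we get the singular elliptic genus of the Calabi-Yau complete intersection.

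\begin{lemma}\label{generic}
For almost all values of the coefficients of $q$, the function $\det q$ is not identically zero and $(B,\Delta)$ is log-terminal.
\end{lemma}
\begin{proof}
Let $\|F_j\|^2$ be the sum of $|[\overline m]|^2$ over the monomials of $F_j$. It suffices to show that
$$I(q)=\int_T\big|[\overline{\deg}]\big|^2\,|\det q|^{-1}\prod_j\|F_j\|^{-2}\,|{\rm vol}_T|^2$$
has finite expectation for Gaussian coefficients. At each point of $T$ use \eqref{gauss} with $\delta\to0$, together with $4\pi\|F_j\|^{-2}=\int_\Cc e^{-\frac14|p_j|^2\|F_j\|^2}dp_j$. By Tonelli's theorem,
$$\mathbb E\,I(q)={\rm const}\int_{\Spec\Cc[M]}\big|[\deg]\big|^2\exp\Big(-\frac14\sum_{m\in K_{(1)}}|[m]|^2\Big)|{\rm vol}|^2.$$
Write $\deg=\sum_{m\in K_{(1)}}\rho_mm$ with all $\rho_m>0$. Up to a constant, the last integral is
$$\int_{N_\Rr}\prod_{m\in K_{(1)}}\exp\Big(\rho_m\langle m,v\rangle-\tfrac14e^{\langle m,v\rangle}\Big)dv.$$
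Each factor is a bounded integrable function of $\langle m,v\rangle$, and $K_{(1)}$ contains a basis of $M_\Rr$. So the integral is finite.
\end{proof}

\begin{theorem}\label{toric}
For coefficient functions in a dense Zariski open set, the Clifford varieties of all decompositions of $\deg^\vee$ are log-terminal and have the same elliptic genus.
\end{theorem}
\begin{proof}
The hypersurface $w=0$ in $\Pp_K=\Proj\Cc[K\cap M]$ is the generalized Calabi-Yau variety of \cite{BB}. Consider on $\Pp_K$ the rational top form
$$\Theta=\iota\big([\deg]\,{\rm vol}\big)\big/w^k,$$
where $\iota$ is contraction with the vector field of $\deg^\vee$. It does not involve a decomposition.

Suppose first that $k=1$. Then either $w=p_1F_1$, or $w$ is a binary form and $\Gamma=\{\pm1\}$. In both cases $\Cl(q|_{B'})^\Gamma$ is the ring of rational functions on $\{w=0\}$, and $\Omega$ is a constant multiple of the residue of $\Theta$. So all decompositions give crepant birational pairs $(Z,\Delta_Z)$ with $\alpha=0$. They are log-terminal by Lemma \ref{generic} and Bertini's theorem.

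Now let $k\geq2$. For each of the finitely many decompositions, the variety $X$ of Section \ref{sec.quad} is toric, with the same torus as $\Pp_K$. The definition of $\Delta$ and \eqref{form} give $\Delta_X=-\dv\Theta$. Choose one smooth projective toric variety $\tX$ that dominates $\Pp_K$ and all these $X$. For general $w$, the closure $H\subset\tX$ of the hypersurface $w=0$ in the torus is transversal to the orbits. So $\tX$, with $H$ and the toric divisors as boundary, resolves all the pairs $(X,\Delta_X)$ at once.

The log discrepancy of $H$ is $1-k$. The toric divisor of a primitive vector $v\in N/\Zz\deg^\vee$ has log discrepancy
$$\langle\deg,v\rangle-k\min_{m\in K_{(1)}}\langle m,v\rangle.$$
This is positive, because $\frac1k\deg$ lies in the relative interior of the convex hull of $K_{(1)}$. So $\tX$ is admissible. Let $\Ell_K$ be the value of \eqref{ell} on it. It depends neither on the decomposition nor on the general $w$.

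Fix a decomposition. Choose $q$ as in Lemma \ref{generic}, and then choose $F$ general. By Theorem \ref{bundle} and Lemma \ref{adm}(b), the Clifford variety is log-terminal and has elliptic genus $\Ell_K/c_k$.

For every $k$, the coefficient functions treated so far form a Zariski dense set. Resolving the Clifford variety over the generic point of the space of coefficients shows that its log discrepancies, the numbers $\beta_{ij}$ and the intersection numbers in \eqref{sector} are constant on a dense open set. So the conclusion holds on a dense open set.
\end{proof}

At $z=0$ this proves the toric conjecture of \cite{BW}, with \eqref{chi} as the definition of the Clifford-stringy Euler characteristic.

\section{Comments and open questions.}\label{sec.open}
We close with the limits of these results.

\medskip
Theorem \ref{toric} is for generic coefficients, as is the construction of \cite{BLi}. For special coefficients the common toric resolution is no longer available. We do not know whether the equivalence and the equality of Theorem \ref{main} persist for all cones.

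\medskip
We have not discussed individual Hodge numbers, which the elliptic genus sees only through the $\chi_y$-genus. Example \ref{ex} rules out the altered discrepancies for this purpose. The natural counterpart of our twist is the $E$-function of \cite{GS}.

\medskip
Our proofs do not use derived categories. It would be interesting to obtain $\Ell(Z,\alpha)$ as the character of a chiral de Rham complex built directly from $\mathcal B_0$.

\section{Appendix: resolution of a quadric bundle.}\label{app}
We prove Proposition \ref{res}. An arbitrary resolution of $(X,\Delta_X)$ may have divisors of log discrepancy zero. We avoid them by resolving the ideal of the diagonal terms of $w$.

\medskip
\emph{Local diagonalization.} The matrix of $q$ has one block for each eigenspace of $\Gamma$. Modify $B$ so that for each block and each $j$ the fractional ideal of $j\times j$ minors is invertible. Near a point, divide a block by a generator of the ideal of its entries. The resulting form is regular and nonzero at the point, so it splits off a unimodular summand of rank one. The ideal of $j\times j$ minors of the complement is the ideal of $(j+1)\times(j+1)$ minors of the whole. By induction, $q$ is locally diagonal. It remains so on any further modification.

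\medskip
\emph{Construction.} Let $U\subset B$ be an open set on which $q=\sum b_ix_i^2$ and $\Ff$ has a frame $p_j$. Let $J_U$ be the sheaf of rational sections of $\Oo_X(1)$ generated by the $b_ix_i^2$ and the $p_j$. We claim that the integral closures of the $J_U$ agree on overlaps. Suppose that $\sum b'_i{x'_i}^2=\sum b_jx_j^2$ with $x'=gx$ and $g\in GL_{2r}(\Oo_B)$. Then $b_i'g_{ij}=(g^{-1})_{ji}b_j$, so $b'_ig_{ij}^2\in b_j\Oo_B$. For every valuation $v$ centered over the overlap we get
$$v(b'_i{x'_i}^2)\geq\min_jv(b'_ig_{ij}^2x_j^2)\geq\min_jv(b_jx_j^2).$$
By symmetry the two minima over the diagonal terms are equal, which proves the claim.

Glue the integral closures, and twist by $\Oo_X(-1)\otimes\pi^*\Oo(-mD)$ with $m\gg0$. This gives an ideal $I\subset\Oo_X$ with zero set $\pi^{-1}D$. Resolution of singularities and principalization of ideals can be made functorial for smooth morphisms \cite[Theorems 3.35 and 3.36]{Ko2}. Let $\tX$ be obtained by resolving $X$ in this way, and then principalizing the pull-back of $I\cdot I_{\Sing X}$. The preimage $E$ of $\Sing X\cup\pi^{-1}D$ is a simple normal crossing divisor, and $\tX\to X$ is an isomorphism outside it.

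Property (1) follows from functoriality. The ideal $I\Oo_{\tX}$ is invertible, being a factor of an invertible ideal. An ideal with invertible integral closure is equal to that closure, which gives (2).

\medskip
\emph{Transversality.} Over $U$, the torus $(\Cc^*)^{2r}$ that rescales the diagonal coordinates acts on $X$ and preserves $I$. By functoriality the action lifts to $\tX|_U$, and it preserves every stratum of $E$. The sections $\sum c_ib_ix_i^2+F$ generate $\mathcal J$ as $c$ and $F$ vary. By Bertini's theorem, for general $(c,F)$ the zero divisor is smooth and transversal to all strata of $E$. The torus moves a general $c$ to $(1,\dots,1)$ and fixes $F$. So the same holds for $H$ over $U$ when $F$ is general. Finitely many sets $U$ cover $B$, so $H+E$ has simple normal crossings. The divisor $H$ has no component in $E$, and hence has log discrepancy $1-k$.

\medskip
\emph{Discrepancies.} Let $v$ be the valuation of a component of $E$. Since $H$ does not contain this component,
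\begin{equation}\label{min}
v(w)=\min_{i,j}\big(v(b_ix_i^2),v(p_j)\big).
\end{equation}
If the component dominates $B$, then $v(w)=0$. Its log discrepancy is then the same as for $(X,0)$, and so is positive.

Otherwise write \eqref{form} as the product
$$\frac{\prod_i(b_ix_i^2)^{1/2}\prod_jp_j}{w^k}\ \cdot\ \nu\wedge\iota\Big(\prod_i\frac{dx_i}{x_i}\prod_j\frac{dp_j}{p_j}\Big).$$
By \eqref{min} and $k=r+l$, the first factor has nonnegative valuation. The second factor defines the product of the log-terminal pair $(U,\Delta)$ with a toric variety carrying its full toric boundary. After a toric resolution of the fiber, this is a normal crossing pair. Its horizontal components have coefficient $1$, and its vertical components have coefficients less than $1$. All log discrepancies of this pair are therefore nonnegative, and they vanish only for divisors that dominate $U$. So the log discrepancy of $v$ is positive, which proves (3). \qed

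\begin{thebibliography}{99}
\bibitem{AF} M. Ando, C. French, \emph{Discrete torsion for the supersingular orbifold sigma genus}, arXiv:math/0308068.
\bibitem{BM} D. Bath, M. Musta\c t\u a, \emph{On singularities of determinantal hypersurfaces}, preprint.
\bibitem{BB} V. Batyrev, L. Borisov, \emph{Dual cones and mirror symmetry for generalized Calabi-Yau manifolds}, arXiv:alg-geom/9402002.
\bibitem{BEHT} F. Benini, R. Eager, K. Hori, Y. Tachikawa, \emph{Elliptic genera of two-dimensional $N=2$ gauge theories with rank-one gauge groups}, Lett. Math. Phys. 104 (2014).
\bibitem{BLi} L. Borisov, Z. Li, \emph{On Clifford double mirrors of toric complete intersections}, arXiv:1601.00809.
\bibitem{BL} L. Borisov, A. Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003).
\bibitem{BL2} L. Borisov, A. Libgober, \emph{Stringy $E$-functions of Pfaffian-Grassmannian double mirrors}, arXiv:1502.03702.
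\bibitem{BW} L. Borisov, C. Wang, \emph{On stringy Euler characteristics of Clifford non-commutative varieties}, arXiv:1805.06817.
\bibitem{BV} A. Bravo, O. Villamayor, \emph{A strengthening of resolution of singularities in characteristic zero}, Proc. London Math. Soc. 86 (2003); see also arXiv:math/0104001.
\bibitem{EM} L. Ein, M. Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004).
\bibitem{GS} M. Groechenig, E. Sundbo, \emph{Gerbe-corrected stringy $E$-functions}, arXiv:2611.33418.
\bibitem{HT} T. Hausel, M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).
\bibitem{Ka} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. 120 (1998).
\bibitem{Ko1} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997).
\bibitem{Ko2} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.
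\bibitem{Ko3} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).
\bibitem{Li} Z. Li, \emph{On derived equivalence of general Clifford double mirrors}, arXiv:1605.04530.
\bibitem{Lib} A. Libgober, \emph{Elliptic genus of phases of $N=2$ theories}, arXiv:1410.0168.
\bibitem{LS} A. Libgober, M. Szczesny, \emph{Discrete torsion, orbifold elliptic genera, and the chiral de Rham complex}, arXiv:math/0412422.
\bibitem{Va} C. Vafa, \emph{Modular invariance and discrete torsion on orbifolds}, Nuclear Phys. B 273 (1986).
\end{thebibliography}

\end{document}
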